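\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Statistical equilibria of Zeitlin's model for 2-D and axisymmetric 3-D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equilibrium theories for ideal fluids that include all the Casimirs are derived from lattice models without dynamics. Zeitlin's matrix model and its extension to axisymmetric flows on the 3-sphere are Hamiltonian truncations that retain Casimirs, so their microcanonical measures are invariant. We determine the continuum limit of these measures with all Casimirs fixed. In 2-D they concentrate on steady or uniformly rotating flows which maximize an entropy given by a spherical integral. The limit is not the Miller--Robert--Sommeria theory: for two vorticity levels, the two theories have no equilibrium in common on an open set of energies and angular momenta. In the axisymmetric case the measures concentrate on one explicit steady flow, which is independent of the helicities.
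\\[1ex]
\textbf{Keywords:} statistical hydrodynamics, Zeitlin's model, axisymmetric Euler equations, coadjoint orbits, large deviations, spherical integrals
\\[1ex]
\textbf{MSC2020:} 76F55, 35Q31, 60B20, 60F10, 76M60
\end{abstract}

\tableofcontents

\section{Introduction}

Onsager~\cite{On} proposed that the large vortices of 2-D flows are states of maximal entropy. For continuous vorticity, the standard form of this idea is the theory of Miller~\cite{Mi} and of Robert and Sommeria~\cite{RS} (MRS). It has been derived rigorously from lattice models in which vorticity values are distributed at random among cells~\cite{MR,EHT}. But these models have no equations of motion, whereas the usual reason for trusting a microcanonical measure is Liouville's theorem. Galerkin truncations do satisfy Liouville's theorem, but they lose all the nonlinear Casimirs except enstrophy. See \cite{Ro,Tu,BC} for discussions of this gap in the foundations.

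Zeitlin's model~\cite{Ze1,Ze2} has both ingredients: it is a finite-dimensional Hamiltonian system with an analogue of every Casimir. It is therefore the natural place to test the theory, and it has been put forward as a link between statistical mechanics and the equations of motion~\cite{MV2}. Its statistics have been studied numerically~\cite{AM} and by formal matrix integrals~\cite{IR}, and the limit of its Gaussian enstrophy measure is known~\cite{FPV}. To our knowledge it has remained open whether its microcanonical measures, with all Casimirs fixed, have a continuum limit, and whether that limit is the MRS theory.

For axisymmetric 3-D flows less is known, since no conservation law bounds the vorticity. Equilibria have been proposed through a postulated entropy~\cite{LDC}, and through a lattice model with a vorticity cutoff that is later removed~\cite{TDB}. A Hamiltonian truncation became available only with the work of Modin and Preston~\cite{MP}. They observed that the fields on $S^3$ commuting with the Hopf flow form an Abelian extension of the Poisson algebra of $S^2$, and that this extension can be quantized.

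In this paper we use their structure to solve the equilibrium problem for both models. A generic coadjoint orbit of the extension is an affine bundle over an isospectral orbit. We compute the entropy of the base, which also governs the 2-D model, and then that of the fibres. The results are as follows.
\begin{itemize}
\item The coarse-grained field on an isospectral orbit satisfies a large deviation principle (Theorem~\ref{thm:ldp}).
\item In 2-D the microcanonical measures concentrate on minimizers of its rate function, and these are steady or uniformly rotating solutions of Euler's equations (Theorem~\ref{thm:2d}). They differ in general from the MRS equilibria (Theorem~\ref{thm:notMRS}).
\item In the axisymmetric case the measures concentrate, without any cutoff, on a single steady flow that we give explicitly (Theorem~\ref{thm:axi}).
\end{itemize}
These are statements about invariant measures. We do not claim that the models are ergodic, or that Euler's equations drive smooth data to either kind of equilibrium.

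Several tools come from random matrix theory. We rely on the asymptotics of spherical integrals, predicted by Matytsin~\cite{Ma} and proved by Guionnet and Zeitouni~\cite{GZ}. The closest relative of Theorem~\ref{thm:ldp} is the large deviation principle of Belinschi, Guionnet, and Huang~\cite{BGH} for the empirical distribution of the diagonal of a randomly rotated matrix. Our proof uses log-concavity instead, as Narayanan and Sheffield~\cite{NS} do for Horn's problem. The profile~\eqref{profile} is, after a change of variables, the $S$-transform law for geometric means of free random variables~\cite{Tuc,HM}.

\section{Background}

\subsection{General aspects}

Integrals over $S^2\subset\R^3$ are taken with respect to the area measure of total mass one. We write $x$ for the position vector and $z=x_3$. The function $z$ is uniformly distributed on $[-1,1]$, and functions of $z$ are called zonal. The 2-D Euler equations
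\[
\dot\omega+\{\psi,\omega\}=0,\qquad \Delta\psi=\omega,
\]
conserve the law $\mu$ of $\omega$ (these are the Casimirs), as well as the energy and angular momentum
\[
E(\omega)=\frac12\int\omega\,(-\Delta)^{-1}\omega,\qquad M(\omega)=\int x\,\omega\in\R^3 .
\]
We call a bounded $\omega$ a \emph{relative equilibrium} if $\{\beta\psi+\gamma\cdot x,\omega\}=0$ in the weak sense for some nonzero $(\beta,\gamma)\in\R\times\R^3$. If $\beta\ne0$, the corresponding solution is steady or rotates uniformly. If $\beta=0$, it is symmetric about the axis $\gamma$, and hence steady.

The MRS theory maximizes the Boltzmann entropy of the local vorticity distribution. For two levels, $\mu=\frac12(\delta_{-1}+\delta_1)$, its equilibria are the maximizers of
\begin{equation}\label{boltzmann}
S(\omega)=-\int\Big(\frac{1+\omega}{2}\log\frac{1+\omega}{2}+\frac{1-\omega}{2}\log\frac{1-\omega}{2}\Big)
\end{equation}
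among functions with $|\omega|\le1$, $\int\omega=0$, and prescribed $E$ and $M$.

Flows on $S^3$ that commute with the Hopf flow are described by a vorticity $\omega$ and a swirl $\sigma$ on $S^2$, which satisfy~\cite{LMP,MP}
\begin{equation}\label{axi}
\dot\omega+\{\psi,\omega+\sigma\}=0,\qquad \dot\sigma+\{\psi,\sigma\}=0,\qquad\Delta\psi=\omega .
\end{equation}
The Casimirs are now the law of $\sigma$ and the helicities $\int\omega f(\sigma)$. The kinetic energy is a multiple of $E(\omega)+\frac12\int\sigma^2$, so $E(\omega)$ is conserved. The conserved angular momentum is $M(\omega-\sigma)$. Adding a constant to $\sigma$ does not affect~\eqref{axi}, so we take $\int\sigma=0$.

\subsection{Zeitlin's model and its axisymmetric extension}

We work with Hermitian $n\times n$ matrices. Put $\tau=\frac1n\tr$ and $\|A\|_2^2=\tau(A^2)$, and let $\|A\|$ be the operator norm. Let $T_n$ be the rotation equivariant quantization that maps the spherical harmonics of degree less than $n$ isometrically onto the Hermitian matrices, and the others to zero. On each degree it is a positive multiple of the Berezin--Toeplitz map, and the multiple tends to $1$. Hence, by~\cite{BMS}, for polynomials $f$ and $g$,
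\begin{equation}\label{toeplitz}
\sup_n\|T_nf\|<\infty,\qquad \|T_nf\,T_ng-T_n(fg)\|\to0 .
\end{equation}
Since $\tau(T_nf)=\int f$, the spectral distribution of $T_nf$ converges to the law of $f$ in the Wasserstein distance $\mathcal W_2$. By the Hoffman--Wielandt inequality this extends to all $f\in L^2$. The quantized Laplacian is defined by $\Delta_nT_n=T_n\Delta$, and $\{\cdot,\cdot\}_n$ denotes the commutator scaled to approximate the Poisson bracket.

Zeitlin's model is the isospectral flow
\begin{equation}\label{zeitlin}
\dot W+\{P,W\}_n=0,\qquad \Delta_nP=W,
\end{equation}
and the model of Modin and Preston is
\begin{equation}\label{mp}
\dot W+\{P,W+B\}_n=0,\qquad\dot B+\{P,B\}_n=0,\qquad\Delta_nP=W .
\end{equation}
All the matrices are traceless. The associated fields are $\omega_n=T_n^*W$ and $\sigma_n=T_n^*B$. Equation~\eqref{zeitlin} conserves $E(\omega_n)$ and $M(\omega_n)$; see~\cite{MV2}. In~\eqref{mp} we have $\dot W-\dot B=-\{P,W\}_n$, so the same calculation shows that $M(\omega_n-\sigma_n)$ is conserved. So are $E(\omega_n)$ and the Casimirs $\tr f(B)$ and $\tr(Wf(B))$; see~\cite{MP}.

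\subsection{Randomly rotated matrices}

Throughout, $D_n=\diag(b_1,\dots,b_n)$ is real and traceless with $\|D_n\|\le r$, and its spectral distribution converges to a measure $\mu$ that is not a point mass. The matrix $U$ is Haar distributed in $U(n)$. We use four known facts.

\begin{enumerate}
\item[(F1)] \emph{The Harish-Chandra--Itzykson--Zuber formula}~\cite{HC,IZ}. If $A$ has eigenvalues $a_i$, then
\[
\Ex\, e^{\tr(AUD_nU^*)}=\Big(\prod_{k=1}^{n-1}k!\Big)\frac{\det(e^{a_ib_j})}{\prod_{i<j}(a_i-a_j)(b_i-b_j)} .
\]
Let $R_n$ be diagonal with entries $(n+1-2i)/n$. Vandermonde's determinant then gives, for arbitrary real $b_i$,
\begin{equation}\label{sinh}
\Ex\exp\big(n^2t\,\tau(R_nUD_nU^*)\big)=\prod_{i<j}\frac{\sinh t(b_i-b_j)}{t(b_i-b_j)} .
\end{equation}

\item[(F2)] \emph{Convergence of spherical integrals}~\cite{GZ}. If the $A_n$ are uniformly bounded and their spectral distributions converge, then $n^{-2}\log\Ex\exp(n^2\tau(A_nUD_nU^*))$ converges. The limit depends only on the two limiting distributions.

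\item[(F3)] \emph{Gelfand--Tsetlin patterns}~\cite{Ba}. If $D_n$ has simple spectrum, the eigenvalues of the leading principal submatrices of $UD_nU^*$ are uniformly distributed on a convex polytope of dimension $\binom n2$. The diagonal entries of $UD_nU^*$ are affine functions on this polytope. Their joint law is therefore log-concave, and by continuity this holds for every $D_n$.

\item[(F4)] \emph{Concentration}~\cite{MM}. If $F$ is $\kappa$-Lipschitz on $U(n)$ for the unnormalized Hilbert--Schmidt distance, then $\log\Ex e^{F-\Ex F}\le C\kappa^2/n$, with $C$ an absolute constant.
\end{enumerate}

\section{The entropy of an isospectral orbit}

The Liouville measure of the coadjoint orbit through $D_n$ is invariant under conjugation, so it is the law of $UD_nU^*$. Here we compute how much of it lies near a given coarse-grained field.

\begin{definition}
For $f\in L^2(S^2)$, choose Hermitian matrices $A_n$ whose spectral distributions converge in $\mathcal W_2$ to the law of $f$, for example $A_n=T_nf$. Set
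\[
\Lambda(f)=\lim_{n\to\infty}\frac1{n^2}\log\Ex\exp\big(n^2\tau(A_nUD_nU^*)\big),\qquad
I(\omega)=\sup_{f\in L^2}\Big(\int f\omega-\Lambda(f)\Big).
\]
\end{definition}

The entropy is $-I$. To describe where it is finite, let $h(f)$ be the supremum of $\int f\omega$ over functions $\omega$ with law $\mu$. The weakly closed convex hull of these functions is
\[
\mathcal K=\Big\{\omega\in L^2:\int f\omega\le h(f)\text{ for all }f\in L^2\Big\}.
\]
Its elements have mean zero and are bounded by $r$.

\begin{proposition}\label{prop:basic}
The limit $\Lambda(f)$ exists and depends only on $\mu$ and the law of $f$. The function $I$ is convex, weakly lower semicontinuous, and invariant under area preserving diffeomorphisms. Moreover:
\begin{enumerate}
\item[(a)] $I(0)=0$, and $I(\omega)\ge c\|\omega\|_2^2$ for some $c>0$;
\item[(b)] $I=\infty$ outside $\mathcal K$, while $I((1-\eps)\omega)\le\frac12\log(1/\eps)$ for $\omega\in\mathcal K$ and $0<\eps<1$.
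\end{enumerate}
\end{proposition}

\begin{proof}
We may take $A_n$ diagonal with ordered entries. Since $|\tau(AUD_nU^*)|\le r\|A\|_2$, the expression under the limit is an $r$-Lipschitz function of the spectral distribution of $A_n$ in $\mathcal W_2$. The first claim thus follows from (F2) by truncation. The general properties of $I$ are then immediate from its definition.

The function $U\mapsto\tau(A_nUD_nU^*)$ has mean zero and Lipschitz constant at most $2r\|A_n\|_2/\sqrt n$. Jensen's inequality and (F4) give $0\le\Lambda(f)\le4Cr^2\|f\|_2^2$, which proves (a).

The maximum $h_n$ of the same function is obtained by pairing ordered eigenvalues, so $h_n\to h(f)$. Hence $\Lambda\le h$, and since $h$ is positively homogeneous, $I=\infty$ outside $\mathcal K$. Next, suppose that $D_n$ has simple spectrum, and regard $\tau(A_nUD_nU^*)$ as an affine function on the polytope in (F3). Shrink the polytope by the factor $\eps$ towards a point where this function is maximal. The image has probability $\eps^{\binom n2}$, and the mean of the function over it is $(1-\eps)h_n$. By Jensen's inequality,
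\[
\log\Ex\exp\big(n^2\tau(A_nUD_nU^*)\big)\ge(1-\eps)n^2h_n+\tbinom n2\log\eps .
\]
By continuity this holds for every $D_n$. Thus $\Lambda\ge(1-\eps)h-\frac12\log(1/\eps)$, which gives the rest of (b).
\end{proof}

Let $\mathcal X$ be the closed ball of radius $r$ in $L^2$ with the weak topology. It is compact and metrizable, and $E$ and $M$ are continuous on it. Convergence of vorticities in $\mathcal X$ is the same as convergence of velocities in $L^2$.

\begin{theorem}\label{thm:ldp}
The random fields $\omega_n=T_n^*(UD_nU^*)$ satisfy a large deviation principle in $\mathcal X$ with speed $n^2$ and rate function $I$. That is, for $G$ open and $F$ closed,
\[
\liminf_{n\to\infty}\frac{\log\Prob(\omega_n\in G)}{n^2}\ge-\inf_GI,\qquad
\limsup_{n\to\infty}\frac{\log\Prob(\omega_n\in F)}{n^2}\le-\inf_FI .
\]
\end{theorem}

\begin{proof}
Since $\mathcal X$ is compact and metrizable, every subsequence has a further subsequence along which a large deviation principle holds, with some lower semicontinuous rate function $J$ \cite[\S4.1]{DZ}. It suffices to show that $J=I$. We have $\int f\omega_n=\tau(T_nf\,UD_nU^*)$, so Varadhan's lemma gives $\Lambda(f)=\sup_\omega(\int f\omega-J(\omega))$. By convex duality it is enough to prove that $J$ is convex.

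Fix polynomials $f_1,\dots,f_k$ and $\eps>0$. We first replace the $T_nf_j$ by commuting matrices. Partition $S^2$ into cells on which every $f_j$ oscillates little, and let $g_0$ equal $i$ on the $i$th cell. Then each $f_j$ is close in $L^2$ to $\phi_j\circ g_0$ for some Lipschitz function $\phi_j$. Approximate $g_0$ in $L^2$ by a polynomial $g$, and then $\phi_j$ uniformly on the range of $g$ by a polynomial $p_j$. In this way we achieve $\|f_j-p_j\circ g\|_2<\eps/r$. By~\eqref{toeplitz}, the commuting matrices $A_j=p_j(T_ng)$ satisfy $\|T_nf_j-A_j\|_2<\eps/r$ for large $n$.

The vector $\xi=(\tau(A_jUD_nU^*))_{j\le k}$ is a linear function of the diagonal of $UD_nU^*$ in a common eigenbasis of the $A_j$. By (F3) its law is log-concave. Each $\xi_j$ differs from $\int f_j\omega_n$ by less than $\eps$. Put
\[
N(\omega,\eps)=\Big\{\omega'\in\mathcal X:\Big|\int f_j(\omega'-\omega)\Big|<\eps\text{ for }j\le k\Big\}.
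\]
Let $\bar\omega$ be the midpoint of $\omega^0,\omega^1\in\mathcal X$. Log-concavity of $\xi$, applied to cubes of half-width $2\eps$, gives
\[
\Prob\big(\omega_n\in N(\bar\omega,3\eps)\big)^2\ge\Prob\big(\omega_n\in N(\omega^0,\eps)\big)\,\Prob\big(\omega_n\in N(\omega^1,\eps)\big).
\]
So the infimum of $J$ over the closure of $N(\bar\omega,3\eps)$ is at most $\frac12(J(\omega^0)+J(\omega^1))$. These sets form a neighborhood base at $\bar\omega$ as $\eps$ and the $f_j$ vary. By lower semicontinuity $J$ is midpoint convex, and hence convex.
\end{proof}

When $\mu$ is uniform on $[-1,1]$ we may take $D_n=R_n$, and~\eqref{sinh} gives the closed form
\begin{equation}\label{uniform}
\Lambda(f)=\frac12\iint\log\frac{\sinh(f(x)-f(y))}{f(x)-f(y)}\,dx\,dy .
\end{equation}

\subsection{Most probable fields with given angular momentum}

For $t>0$ and $z\in[-1,1]$, define $m_t(z)$ as the solution $m$ of
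\begin{equation}\label{profile}
\int\frac{\tanh t(b-m)}{1-z\tanh t(b-m)}\,d\mu(b)=0 .
\end{equation}
The integrand decreases strictly with $m$ and has the sign of $b-m$, so there is exactly one solution. We set $m_0=0$.

\begin{proposition}\label{prop:profile}
For $t\ge0$, the zonal function $m_t$ is the unique maximizer of $t\int z\omega-I(\omega)$. Its angular momentum $j(t)=\int z\,m_t$ is continuous and strictly increasing, from $j(0)=0$ to $j(\infty)=\frac12\iint|b-b'|\,d\mu\,d\mu$.
\end{proposition}

\begin{proof}
The case $t=0$ is Proposition~\ref{prop:basic}(a), so let $t>0$. A maximizer $\omega$ exists by compactness. The maximum is $\Lambda(tz)$, and therefore
\begin{equation}\label{subgradient}
\Lambda(tz+f)\ge\Lambda(tz)+\int f\omega\qquad\text{for all }f\in L^2 .
\end{equation}
Since $I$ is invariant under Hamiltonian flows, $\int\omega\{\phi,z\}=0$ for all smooth $\phi$. Thus $\omega$ is zonal.

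Let $\chi_\theta$ be the indicator of the cap $z>1-2\theta$, which has area $\theta$. In Appendix~\ref{app} we show that
\[
\Lambda(tz+\eps\chi_\theta)=\Lambda(tz)+\eps g(\theta)+O(\eps^2),\qquad g'(\theta)=m_t(1-2\theta).
\]
Using~\eqref{subgradient} with both signs of $\eps$, we get $\int\chi_\theta\omega=g(\theta)$ for every $\theta\in(0,1)$. Hence $\omega=m_t$.

Finally, \eqref{sinh} gives $\Lambda(tz)=\frac12\iint\log\frac{\sinh t(b-b')}{t(b-b')}\,d\mu\,d\mu$. By~\eqref{subgradient}, its derivative is
\[
j(t)=\frac12\iint\Big((b-b')\coth t(b-b')-\frac1t\Big)\,d\mu\,d\mu .
\]
The integrand vanishes for $b=b'$, and otherwise increases strictly from $0$ to $|b-b'|$.
\end{proof}

\section{Equilibria of the 2-D model}

Fix $E_0\ge0$ and $M_0\in\R^3$. The \emph{microcanonical measure} $\Prob_{n,\delta}$ is the law of $W=UD_nU^*$ conditioned on
\[
|E(\omega_n)-E_0|\le\delta,\qquad|M(\omega_n)-M_0|\le\delta .
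\]
It fixes every Casimir exactly, and it is invariant under~\eqref{zeitlin}. We call $(E_0,M_0)$ \emph{admissible} if $I$ is finite at some $\omega$ with $E(\omega)=E_0$ and $M(\omega)=M_0$. The minimizers of $I$ under these two constraints then form a nonempty compact set $\mathcal E(E_0,M_0)$.

\begin{theorem}\label{thm:2d}
Let $(E_0,M_0)$ be admissible, and let $\mathcal U\subset\mathcal X$ be an open neighborhood of $\mathcal E(E_0,M_0)$. There is $c>0$ such that, for every sufficiently small $\delta>0$,
\[
\Prob_{n,\delta}(\omega_n\notin\mathcal U)\le e^{-cn^2}\qquad\text{for all large }n .
\]
Every element of $\mathcal E(E_0,M_0)$ is a relative equilibrium of the Euler equations. If $\omega\in\mathcal K$ is not a relative equilibrium, then $(E(\omega),M(\omega))$ is admissible.
\end{theorem}

\begin{proof}
Let $I_0$ be the constrained minimum, and let $F_\delta\subset\mathcal X$ be the closed set on which we condition. Its interior contains $\mathcal E(E_0,M_0)$, so $\Prob(\omega_n\in F_\delta)\ge e^{-n^2(I_0+o(1))}$ by Theorem~\ref{thm:ldp}. As $\delta\downarrow0$, the infimum of $I$ over the compact set $F_\delta\setminus\mathcal U$ increases to its infimum over $F_0\setminus\mathcal U$, which exceeds $I_0$. The upper bound in Theorem~\ref{thm:ldp} now gives the first claim.

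Suppose that $\omega\in\mathcal K$ is not a relative equilibrium. Transport $\omega$ by the Hamiltonian flow of a smooth function $\phi$. Up to signs, the first variation of $(E,M)$ is
\[
\Big(\int\omega\{\phi,\psi\},\ \int\omega\{\phi,x\}\Big)\in\R^4 .
\]
This linear function of $\phi$ is onto, for a vector $(\beta,\gamma)\neq 0$ annihilating its range would make $\omega$ a relative equilibrium. Choose $\phi_1,\dots,\phi_4$ whose images are a basis, and let $\Phi_s$ be the time-one flow of $\sum s_i\phi_i$. The map $s\mapsto\omega\circ\Phi_s$ is $C^1$ into $H^{-1}$, where $E$ and $M$ are smooth. By the implicit function theorem, for each small $\eps>0$ there is $s$ such that $\omega'=(1-\eps)\,\omega\circ\Phi_s$ has the same $E$ and $M$ as $\omega$.

By Proposition~\ref{prop:basic}, $I(\omega')=I((1-\eps)\omega)$ is finite, which proves admissibility. If $I(\omega)$ is itself finite, then $I(\omega')\le(1-\eps)I(\omega)<I(\omega)$, because $\omega\ne0$. So $\omega$ is not a minimizer.
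\end{proof}

Invariance of $\Prob_{n,\delta}$ turns this into a statement about trajectories. By Birkhoff's theorem and Markov's inequality, all initial data outside a set of probability $e^{-cn^2/2}$ give solutions that spend at most a fraction $e^{-cn^2/2}$ of their time outside $\mathcal U$.

\subsection{Comparison with the Miller--Robert--Sommeria theory}

\begin{theorem}\label{thm:notMRS}
Let $\mu=\frac12(\delta_{-1}+\delta_1)$ and $t>0$. The profile $m=m_t(z)$ is given by
\begin{equation}\label{twolevel}
z=\frac{\sinh2tm}{\cosh2t-\cosh2tm},\qquad |m|<1,
\end{equation}
and $\mathcal E(E(m_t),M(m_t))=\{m_t\}$. Every $(E_0,M_0)$ in a neighborhood of $(E(m_t),M(m_t))$ in $\R^4$ is admissible, and no element of $\mathcal E(E_0,M_0)$ is an MRS equilibrium.
\end{theorem}

\begin{proof}
Equation~\eqref{profile} reduces to $2z=\coth t(1-m)-\coth t(1+m)$, which is~\eqref{twolevel}. Thus $m_t$ is odd, increasing, and analytic, with maximum $m_t(1)=\frac1{2t}\log\cosh2t<1$. By Proposition~\ref{prop:profile} it is the only minimizer of $I$ with its angular momentum. It remains so when we also prescribe its energy.

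We continue $m_t$ analytically along the imaginary axis. For $m=i\kappa$, equation~\eqref{twolevel} reads $z=iy(\kappa)$, where
\[
y(\kappa)=\frac{\sin2t\kappa}{\cosh2t-\cos2t\kappa},\qquad
y'(\kappa)=\frac{2t(\cosh2t\,\cos2t\kappa-1)}{(\cosh2t-\cos2t\kappa)^2}.
\]
Let $\kappa_0$ be the first positive zero of $y'$. Along the segment from $0$ to $iy(\kappa_0)$, the function $m_t$ is imaginary and bounded, and $m_t'\to\infty$ at the end point. Hence $(\artanh m_t)'=m_t'/(1-m_t^2)$ is unbounded on this segment. The stream function satisfies $((1-z^2)\psi')'=m_t$, so $\psi'$ is bounded there.

Two things follow. First, $m_t$ is not affine, so $1,x_1,x_2,x_3,\psi$ are linearly independent. Thus $(E,M)$ is a submersion near $m_t$ in the space $L^\infty_0$ of bounded functions with mean zero. Second, there is no relation
\[
\artanh m_t=\alpha+\beta\psi+\gamma\cdot x .
\]
Indeed, such a relation forces $\gamma\cdot x$ to be zonal, and its derivative then fails on the segment. The entropy~\eqref{boltzmann} is smooth near $m_t$ in $L^\infty_0$, with gradient $-\artanh\omega$. By the Lagrange multiplier rule, $m_t$ is not a constrained local maximum of $S$. So there are $\eta>0$ and $\hat m\in L_0^\infty$, uniformly close to $m_t$, with the same $E$ and $M$ and with $S(\hat m)>S(m_t)+2\eta$.

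Now let $(E_0,M_0)\to(E(m_t),M(m_t))$. By the submersion property, these values are attained by functions $\omega^1\to m_t$ and $\omega^2\to\hat m$ in $L^\infty_0$. For our $\mu$, the set $\mathcal K$ is the unit ball of $L_0^\infty$. By Proposition~\ref{prop:basic}(b), the convex function $I$ is bounded near $m_t$ in $L_0^\infty$, and hence continuous there. So $(E_0,M_0)$ is admissible, and on $\mathcal E(E_0,M_0)$ we have $I\le I(\omega^1)\to I(m_t)$. By lower semicontinuity and uniqueness, $\mathcal E(E_0,M_0)$ shrinks to $m_t$ in $\mathcal X$. The concave functional $S$ is weakly upper semicontinuous. Thus, eventually, every $\omega\in\mathcal E(E_0,M_0)$ has $S(\omega)<S(m_t)+\eta<S(\omega^2)$, and so does not maximize $S$.
\end{proof}

The two entropies also differ qualitatively. For the unmixed state $\omega=\operatorname{sign}z$ the Boltzmann entropy is finite, whereas $I(\omega)\ge t/2-\Lambda(tz)\to\infty$ as $t\to\infty$.

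\section{Equilibria of the axisymmetric model}

From now on $D_n$ has simple spectrum and prescribes the Casimirs $\tr f(B)$. To prescribe the helicities $\tr(Wf(B))$, we fix real traceless diagonal matrices $d_n$ with $\sup_n\|d_n\|_2<\infty$. The common level set of all the Casimirs is
\[
\mathcal O_n=\{(W,B):B=UD_nU^*,\ W\in\mathcal A_U\},\qquad
\mathcal A_U=\{W:\diag(U^*WU)=d_n\}.
\]
The affine space $\mathcal A_U$ has dimension $N=n^2-n$. Let $\nu_n$ be the measure on $\mathcal O_n$ given by Haar measure in $U$ and Lebesgue measure on $\mathcal A_U$ for the norm $\|\cdot\|_2$.

\begin{proposition}
The measure $\nu_n$ is the Liouville measure of a coadjoint orbit, up to a constant factor, and it is invariant under~\eqref{mp}.
\end{proposition}

\begin{proof}
The Abelian extension in~\cite{MP} splits in the variable $Q=W-B$. Indeed, as a function of $(Q,B)$ the energy has $\partial_QE=\partial_BE=-P$, and~\eqref{mp} becomes
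\[
\dot Q=\{\partial_QE,Q\}_n+\{\partial_BE,B\}_n,\qquad\dot B=\{\partial_QE,B\}_n .
\]
This is the Lie--Poisson system of the semidirect product of $SU(n)$ with its Lie algebra. The coadjoint action is generated by simultaneous conjugation and by the shears $W\mapsto W+i[C,B]$ with $C$ Hermitian. It is transitive on $\mathcal O_n$, because $D_n$ has simple spectrum. It preserves both $\nu_n$ and the Liouville measure, so these are proportional. Hamiltonian flows preserve the latter.
\end{proof}

The microcanonical measure $\Prob_{n,\delta}$ is now the normalized restriction of $\nu_n$ to
\[
\Omega_{n,\delta}=\{|E(\omega_n)-E_0|\le\delta,\ |M(\omega_n-\sigma_n)-M_0|\le\delta\}.
\]
This set is compact, so no cutoff is needed. To measure its fibres we use the dual pair of norms
\[
|W|_-^2=-\tau(W\Delta_n^{-1}W)=2E(\omega_n),\qquad|P|_+^2=-\tau(P\Delta_nP)
\]
on traceless matrices. The next lemma says that functions of $B$ are rough with overwhelming probability. This is why the helicities can be stored in small scales at no cost in energy.

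\begin{lemma}\label{lem:rough}
For $K>0$, let $\mathcal G_K$ be the event that $|UpU^*|_+\ge K\|p\|_2$ for all real traceless diagonal $p$. Then $n^{-2}\log\Prob(\mathcal G_K^c)\to-\infty$.
\end{lemma}

\begin{proof}
Let $A=\diag(a_1,\dots,a_n)$ with $a_1\ge\dots\ge a_n$. We claim that, for every Hermitian $C$,
\begin{equation}\label{smallball}
\Prob\big(\|U^*AU-C\|_2<\eps\big)\le e^{2n^2}\prod_{i<j}\min\Big(1,\frac{\eps}{2(a_i-a_j)}\Big).
\end{equation}
If the event is nonempty, then by the triangle inequality and invariance its probability is at most that of $\|UAU^*-A\|_2<2\eps$. On the latter event, since $\|R_n\|_2\le1$,
\[
n^2\tau(R_nUAU^*)\ge n^2\tau(R_nA)-2\eps n^2=\sum_{i<j}(a_i-a_j)-2\eps n^2 .
\]
Markov's inequality and~\eqref{sinh} with $t=1/\eps$ give~\eqref{smallball}, because $e^{-s}\sinh(s)/s\le\min(1,1/(2s))$.

Fix $\Gamma>0$, and let $f\in L^2$ be nonconstant. There is $\kappa>0$ such that, for large $n$, at least $\kappa n^2$ pairs of eigenvalues of $T_nf$ differ by at least $\kappa$. The diagonal matrices $p$ with $\|p\|_2=1$ can be covered by $(3/\eps)^n$ balls of radius $\eps\le1$. By~\eqref{smallball} there is therefore $\eps_f>0$ such that, for large $n$,
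\begin{equation}\label{neardiag}
\Prob\big(\|T_nf-UpU^*\|_2<\eps_f\text{ for some such }p\big)\le e^{-\Gamma n^2}.
\end{equation}

The set of $f$ with $\int f=0$, $\|f\|_2=1$, and $\|\nabla f\|_2\le K$ is compact in $L^2$. Cover it by finitely many balls with centers $f$ in the set and radii $\eps_f$. If $\mathcal G_K$ fails, then $T_n^*(UpU^*)$ lies in this set for some $p$ with $\|p\|_2=1$. So the event in~\eqref{neardiag} occurs for one of the centers. As $\Gamma$ was arbitrary, the lemma follows.
\end{proof}

After a rotation we may assume that $M_0=(0,0,j_0)$ with $j_0\ge0$. For fields with energy $E_0$ and swirl law $\mu$, the largest possible value of $j_0$ is $\sqrt{4E_0/3}+j(\infty)$. The following theorem covers every smaller value.

\begin{theorem}\label{thm:axi}
Let $E_0>0$ and $0\le j_0<\sqrt{4E_0/3}+j(\infty)$. There are unique $t\ge0$ and $a\ge0$ with
\begin{equation}\label{at}
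a=4t\Big(E_0-\frac{a^2}{12}\Big),\qquad\frac a3+j(t)=j_0 .
\end{equation}
The fields
\[
\omega_*=az,\qquad\sigma_*=m_t(-z)
\]
are a steady solution of~\eqref{axi}. For every open neighborhood $\mathcal U$ of $(\omega_*,\sigma_*)$ in the weak topology of $H^{-1}\times L^2$, there is $c>0$ such that, for every sufficiently small $\delta>0$,
\[
\Prob_{n,\delta}\big((\omega_n,\sigma_n)\notin\mathcal U\big)\le e^{-cn^2}\qquad\text{for all large }n .
\]
\end{theorem}

\begin{proof}
For $t\geq 0$ the first equation in~\eqref{at} has one root $a(t)\ge0$, which increases continuously from $0$ to $\sqrt{12E_0}$. Together with Proposition~\ref{prop:profile}, this gives existence and uniqueness. Zonal fields are steady solutions of~\eqref{axi}.

\emph{The variational problem.} Let $\mathcal Y$ be the set of mean-zero $\omega\in H^{-1}$ with $E(\omega)\le E_0+1$. It is compact and metrizable in the weak topology. For $0\le\delta\le1$, define on $\mathcal Y\times\mathcal X$
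\[
\Sigma_\delta(\omega,\sigma)=\tfrac12\log\big(2(E_0+\delta-E(\omega))_+\big)-I(\sigma).
\]
This function is upper semicontinuous, jointly in $(\delta,\omega,\sigma)$. The Lagrangian $\Sigma_0+t\int z(\omega-\sigma)$ is a sum of a function of $\omega$ and a function of $\sigma$. The second has the unique maximizer $\sigma_*$, by Proposition~\ref{prop:profile} and a reflection. For the first, every component of $\omega$ orthogonal to $z$ only adds energy. Since $E(az)=a^2/12$ and $\int z^2=1/3$, its unique maximizer is $a(t)z$. By~\eqref{at}, $M(\omega_*-\sigma_*)=M_0$. So $(\omega_*,\sigma_*)$ is the unique maximizer of $\Sigma_0$ under this constraint.

\emph{Volumes of the fibres.} Let $\vol_U$ be the Euclidean volume on $\mathcal A_U$ for the norm $|\cdot|_-$, normalized so that a ball of radius $\rho$ has volume $\rho^N$. Its density with respect to Lebesgue measure is a constant times the square root of the determinant of a compression of $-\Delta_n^{-1}$. This compression is to a subspace of codimension $n-1$, and the eigenvalues of $-\Delta_n$ lie in $[1,n^2]$. By Cauchy interlacing, the density varies with $U$ by a factor of at most $e^{O(n\log n)}$. Such factors do not affect our estimates, so we replace $\nu_n$ by $\tilde\nu_n=\int\vol_U\,dU$.

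\emph{Upper bound.} Fix $(\omega,\sigma)\in\mathcal Y\times\mathcal X$ and $\eta>0$. Suppose that $E(\omega_n)\le E_0+\delta$, and that $\omega_n$ lies in a sufficiently small weak neighborhood of $\omega$. Expanding the square gives
\[
|W-T_n\omega|_-^2\le2E(\omega_n-\omega)\le2(E_0+\delta-E(\omega))_++\eta .
\]
A ball of radius $\rho$ meets $\mathcal A_U$ in a set of volume at most $\rho^N$, whatever $U$ is. Theorem~\ref{thm:ldp} bounds the probability that $\sigma_n$ is close to $\sigma$. Hence, for any real number $s>\Sigma_\delta(\omega,\sigma)$, the part of $\Omega_{n,\delta}$ lying over some neighborhood of $(\omega,\sigma)$ has measure at most $e^{sn^2}$ for large $n$. By a finite covering,
\[
\limsup_{n\to\infty}\frac1{n^2}\log\tilde\nu_n\big(\Omega_{n,\delta}\cap\{(\omega_n,\sigma_n)\notin\mathcal U\}\big)\le\sup\Sigma_\delta ,
\]
where the supremum is over $(\omega,\sigma)\notin\mathcal U$ with $|M(\omega-\sigma)-M_0|\le\delta$. By compactness and uniqueness of the maximizer, there is $c>0$ such that this supremum is at most $\Sigma_0(\omega_*,\sigma_*)-2c$ for all small $\delta$.

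\emph{Lower bound.} Fix $\delta>0$. Consider those $U\in\mathcal G_K$ for which $|M(\sigma_n-\sigma_*)|<\delta/2$. By Theorem~\ref{thm:ldp} and Lemma~\ref{lem:rough}, they have probability at least $e^{-n^2(I(\sigma_*)+o(1))}$. Among traceless matrices, $\mathcal A_U$ is defined by the equations $\tau(WUpU^*)=\tau(d_np)$ for traceless diagonal $p$. So its point $W_U$ nearest to $T_n\omega_*$ satisfies
\[
|W_U-T_n\omega_*|_-=\sup_{p\neq 0}\frac{|\tau(T_n\omega_*\,UpU^*)-\tau(d_np)|}{|UpU^*|_+}\le\frac{\|\omega_*\|_2+\|d_n\|_2}{K}.
\]
Put $\rho^2=2(E_0-E(\omega_*))>0$, and let $W=W_U+Y$ be uniformly distributed in the ball of radius $\rho$ about $W_U$ in $\mathcal A_U$. As $N\to\infty$ we have $|Y|_-\to\rho$ in probability, and any linear functional of bounded norm has variance $O(1/N)$ on this ball. We apply this to the inner product with $W_U$ and to the components of $M$. With probability tending to one, uniformly in $U$,
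\[
E(\omega_n)=E_0+O(1/K)+o(1),\qquad M(\omega_n)=M(\omega_*)+O(1/K)+o(1).
\]
If $K$ is large enough, at least half of the ball therefore lies in $\Omega_{n,\delta}$ for large $n$. Thus
\[
\liminf_{n\to\infty}\frac1{n^2}\log\tilde\nu_n(\Omega_{n,\delta})\ge\log\rho-I(\sigma_*)=\Sigma_0(\omega_*,\sigma_*).
\]
Dividing the upper bound by the lower bound completes the proof.
\end{proof}

The equilibrium does not depend on $d_n$, so the helicities leave no trace at large scales. The energy $E_0-a^2/12$ is strictly positive and escapes to arbitrarily small scales, in contrast to the 2-D case, where the equilibrium keeps all of $E_0$. If $M_0=0$ then $t=a=0$, and the velocity converges weakly to rest. This agrees with the absence of an inverse cascade in the simulations of~\cite{MP}.

\section{Outlook}

Theorem~\ref{thm:notMRS} shows that Liouville's theorem and the conservation laws do not single out Boltzmann's entropy. The lattice models and Zeitlin's model approximate the same conserved quantities, and they still predict different mean flows. Which of the two, if either, describes the long-time behavior of Euler's equations? Formula~\eqref{twolevel} gives a concrete profile against which long simulations can be compared.

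It would also be useful to know the equilibria of Theorem~\ref{thm:2d} in more detail. For uniform $\mu$, differentiating~\eqref{uniform} suggests the mean field equation
\[
\omega(x)=\int\Big(\coth\big(f(x)-f(y)\big)-\frac1{f(x)-f(y)}\Big)\,dy,\qquad f=\beta\psi+\gamma\cdot x .
\]
Does it have the same symmetry breaking transitions as the MRS equation? Finally, is either matrix model ergodic on its level sets, and how does the time needed to reach equilibrium grow with $n$?

\appendix

\section{Explicit computation of the zonal profile}\label{app}

Here we prove the expansion used in Proposition~\ref{prop:profile}. Fix $t>0$ and $\theta\in(0,1)$. Put $W=UD_nU^*$, $y_j=e^{2tb_j}$, and $G_k=W_{11}+\dots+W_{kk}$. Let $\Ex_t$ denote expectation for the probability measure whose density is proportional to
\[
\exp\big(n^2t\,\tau(R_nW)\big)=\exp\Big(2t\sum_i(n-i)W_{ii}\Big).
\]
Let $\lambda$ be a partition with at most $n$ parts, and $s_\lambda$ its Schur polynomial. By (F1) and Weyl's character and dimension formulas,
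\[
\Ex_t\prod_{k=1}^n\big(e^{2tG_k}\big)^{\lambda_k-\lambda_{k+1}}=\frac{s_\lambda(y_1,\dots,y_n)}{s_\lambda(1,\dots,1)} .
\]
Write $\det_k$ for the leading principal minor of order $k$. The product $\prod_k\det_k^{\lambda_k-\lambda_{k+1}}$ is the matrix coefficient of a unit highest weight vector in the representation $\lambda$. Schur's lemma thus gives the Gelfand--Naimark formula
\[
\Ex\prod_{k=1}^n\big({\det}_k\,e^{2tW}\big)^{\lambda_k-\lambda_{k+1}}=\frac{s_\lambda(y_1,\dots,y_n)}{s_\lambda(1,\dots,1)} .
\]
Bounded random variables are determined by their moments. So the law of $2tG_k$ under $\Ex_t$ equals the law of $F=\log\det_k e^{2tW}$ under Haar measure.

Take $k=\lfloor\theta n\rfloor$. The spectrum of $e^{2tW}=Ue^{2tD_n}U^*$ lies in $[e^{-2tr},e^{2tr}]$, so $F$ is a Lipschitz function of $U$ with constant $O(\sqrt n)$. By (F4) and Jensen's inequality,
\begin{equation}\label{herbst}
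\log\Ex e^{sF}=s\,\Ex F+O(s^2)\qquad\text{for all }s\in\R,
\end{equation}
uniformly in $n$. Taking $s=1$ and $\lambda=(1^k)$, we find
\[
\Ex F=\log e_k(y)-\log\tbinom nk+O(1),
\]
where $e_k$ is the elementary symmetric polynomial.

For $u\in\R$, the ratio $e_k(y)e^{-ku}/\prod_j(1+y_je^{-u})$ is the probability that a sum of $n$ independent Bernoulli variables equals $k$. At the value of $u$ that maximizes this ratio, the sum has mean $k$. Then $k$ is also its mode~\cite{Da}, so the probability lies between $1/(n+1)$ and $1$. Hence $\Ex F/n\to2t\,g(\theta)$, where
\[
2t\,g(\theta)=\min_u\Big(\int\log\big(1+e^{2tb-u}\big)\,d\mu(b)+\theta u\Big)+\theta\log\theta+(1-\theta)\log(1-\theta).
\]

Let $\Pi_k$ be the projection onto the first $k$ coordinates. The spectral distribution of $tR_n+\eps\Pi_k$ converges to the law of $tz+\eps\chi_\theta$. Using~\eqref{herbst} with $s=\eps n/(2t)$, we obtain
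\[
\Lambda(tz+\eps\chi_\theta)-\Lambda(tz)=\lim_{n\to\infty}\frac1{n^2}\log\Ex_te^{\eps nG_k}=\eps g(\theta)+O(\eps^2).
\]

It remains to compute $m=g'(\theta)$. The minimizer $u$ depends smoothly on $\theta$, and
\[
\int\frac{e^{2tb-u}}{1+e^{2tb-u}}\,d\mu=\theta,\qquad2tm=u+\log\frac\theta{1-\theta}.
\]
With $\zeta=e^{2t(b-m)}$, the first equation becomes
\[
\int\frac{\zeta-1}{1-\theta+\theta\zeta}\,d\mu=0 .
\]
For $z=1-2\theta$ the denominator is $\frac12\big((\zeta+1)-z(\zeta-1)\big)$, and $(\zeta-1)/(\zeta+1)=\tanh t(b-m)$. This is equation~\eqref{profile}, so $g'(\theta)=m_t(1-2\theta)$.

\end{document}
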